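\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\KK}{\mathsf{K}}

\title{The minimal elastic Theta--network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the network of least elastic energy plus length among three curves in $\R^n$ joining two triple junctions with angles of $120$ degrees. It is unique up to isometries, planar, embedded and symmetric, and consists of a segment and two explicit convex arcs. For arbitrary nonzero angles at the junctions we prove that minimizers always exist, and that they need not be unique.
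\end{abstract}

\section{Introduction}

This paper concerns the shape of the minimizers of the energy
\[
F(\Gamma):=\sum_{i=1}^3\int_{\gamma^i}\big((k^i)^2+1\big)\dd s
\]
among Theta--networks in $\R^n$, $n\ge2$. Such a network $\Gamma$ consists of three regular $H^2$ curves $\gamma^i$, with curvatures $k^i$, which have the same two end points and meet there at $120$ degrees. The curves are free to cross themselves and each other.

We begin with what is known. Dall'Acqua, Novaga and Pluda~\cite{DNP} (see also~\cite{DP}) proved that in the plane a minimizer exists, that each of its curves is injective, and that its energy lies between $4\pi$ and $18.406$. They conjectured that a minimizer is embedded, symmetric and contains a straight segment, in agreement with a numerical experiment of N\"urnberg, and they asked what happens in $\R^n$. For unequal angles they obtained existence when the two smaller angles are at most $3\pi/4$, and left the other cases open. Miura~\cite{MiuraLY} proved existence for equal angles in every dimension. Existence results for the $p$--elastic energy and certain angles of the form $(\omega,\omega,2\pi-2\omega)$ are given in~\cite{MY,GM}, and degenerate limits of general networks are studied in~\cite{DPP}. To our knowledge the minimizer has not been identified in any dimension.

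\smallskip

Our main result (Theorem~\ref{main}) is that every Theta--network in $\R^n$ satisfies
\begin{equation}\label{intro}
F(\Gamma)\ \ge\ 8\int_0^{2\pi/3}\sqrt{1+\tfrac12\cos\theta}\dd\theta\ \approx\ 18.311\,,
\end{equation}
with equality exactly when $\Gamma$ is congruent to the planar network of Figure~\ref{fig}. This proves the conjecture of~\cite{DNP} in all dimensions, together with uniqueness. The same holds for the angles $(\omega,\omega,2\pi-2\omega)$, for every $\omega\in(0,2\pi/3]$, with $\omega$ as the upper limit of integration. This interval cannot be enlarged (Remark~\ref{sharp}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \u in {1,-1}{
\draw[yscale=\u] plot[smooth] coordinates
{(-0.702,0)(-0.814,0.268)(-0.850,0.536)(-0.817,0.787)(-0.726,1.008)(-0.587,1.190)
(-0.411,1.324)(-0.212,1.407)(0,1.435)(0.212,1.407)(0.411,1.324)(0.587,1.190)
(0.726,1.008)(0.817,0.787)(0.850,0.536)(0.814,0.268)(0.702,0)};}
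\draw (-0.702,0)--(0.702,0);
\end{tikzpicture}
\caption{The minimizer. On the two arcs $k=\sqrt{1+\frac12\cos\theta}$, where $\theta$ is the angle between the tangent and the segment.}\label{fig}
\end{figure}

We also solve the existence problem for general angles: a minimizer exists for any three distinct directions at the junctions, coplanar or not (Theorem~\ref{existence}). One may then hope that it is always unique up to isometries. We show that this is false, already in the plane (Theorem~\ref{nonunique}).

\smallskip

Let us outline the proof of~\eqref{intro}, which uses neither the existence of a minimizer nor its Euler--Lagrange equations. The majorization theorem of Reshetnyak~\cite{Resh} and Sallee~\cite{Sallee} replaces each curve by a convex planar arc with the same chord, no more energy, and no smaller angles with the chord. On this arc we use the inequality $(\theta')^2+p(\theta)\ge2\sqrt{p(\theta)}\,\theta'$ for the tangent angle $\theta$. This is the Modica--Mortola trick, which was applied to elastic curves in~\cite{MiuraPT}. The difficulty is that the curve most nearly aligned with the chord at one junction need not be so at the other. We overcome it with an estimate in which the two ends of a curve carry \emph{different} Lagrange multipliers (Proposition~\ref{split}). It separates the two junctions and leaves an elementary inequality on the sphere.

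\smallskip

Section~\ref{basic} contains the definitions and the construction of the optimal network. In Section~\ref{curve} we prove the estimate for a single curve, and in Section~\ref{char} the main theorem. General angles are treated in Section~\ref{general}. The reduction to convex arcs is carried out in Appendix~\ref{app}.

\section{Notation and preliminary definitions}\label{basic}

Throughout, $n\ge2$ and $\angle(u,v)\in[0,\pi]$ is the angle between two unit vectors. A \emph{curve} is a map $\gamma\in H^2(0,1;\R^n)$ with nowhere vanishing derivative, considered up to reparametrization. We write $s$ for the arclength, $\tau=\partial_s\gamma$, $k=|\partial_s\tau|$, and
\[
E(\gamma)=\int_\gamma k^2\dd s,\qquad L(\gamma)=\int_\gamma\dd s,\qquad F=E+L,\qquad d=|\gamma(1)-\gamma(0)|.
\]
If $d>0$ we set $e=(\gamma(1)-\gamma(0))/d$, and we call $\alpha=\angle(\tau(0),e)$ and $\beta=\angle(\tau(1),e)$ the \emph{end angles} of $\gamma$. Reversing the curve exchanges them. If $d=0$ the curve is a \emph{drop}.

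\subsection*{Networks}

\begin{defn}
Let $\xi=(\xi^1,\xi^2,\xi^3)$ be distinct unit vectors of $\R^n$. A \emph{$\xi$--network} is a triple $\Gamma$ of curves with $\gamma^i(0)=P^1$ and $\gamma^i(1)=P^2$ for $i=1,2,3$, such that
\[
\angle(\tau^i(x),\tau^j(x))=\angle(\xi^i,\xi^j)\qquad\text{for all $i,j$ and }x\in\{0,1\}.
\]
If $\xi^1,\xi^2,\xi^3$ lie in a plane and cut it into successive angles $\omega_1$ (from $\xi^1$ to $\xi^2$), $\omega_2$ and $\omega_3$, we speak of a network \emph{with angles} $(\omega_1,\omega_2,\omega_3)$. A \emph{Theta--network} has all three angles equal to $2\pi/3$.
\end{defn}

The energy $F(\Gamma)$ is the sum of the energies of the curves. The three curves share the same $d=|P^2-P^1|$ and, if $d>0$, the same $e$.

\begin{prob}
Is the infimum of $F$ among $\xi$--networks attained, and by which networks?
\end{prob}

\subsection*{Lower bound for drops}

Let $\KK(m)$ and $\EE(m)$ be the complete elliptic integrals with parameter $m$, and let $m_*=0.8261\ldots$ be the zero of the decreasing function $2\EE-\KK$. The next result is \cite[Proposition~2.6]{MiuraLY}; the planar case is in~\cite{DNP}.

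\begin{lem}\label{drop}
Every drop in $\R^n$ satisfies $EL\ge\varpi_*:=32(2m_*-1)\EE(m_*)^2$. Hence its energy is at least $F_*:=2\sqrt{\varpi_*}=10.603\ldots$
\end{lem}

In particular a network with $d=0$ has energy greater than $31$.

\subsection*{Model arcs and the optimal network}

Whenever the radicand is nonnegative on $[0,\phi]$ we put
\[
G(\lambda,\phi):=\int_0^\phi\sqrt{1+\lambda\cos\theta}\dd\theta .
\]
This function is strictly increasing in $\phi$, and
\begin{equation}\label{rho}
G(\rho^2-1,\phi)\ge\rho\phi\qquad\text{for }\rho\in[0,1].
\end{equation}
Let $\lambda\ge0$ and $\phi\in(0,\pi)$ satisfy $1+\lambda\cos\phi\ge0$. We denote by $A(\lambda,\phi)$ the planar curve whose tangent angle $\theta$ increases strictly from $-\phi$ to $\phi$ with $\partial_s\theta=\sqrt{1+\lambda\cos\theta}$. Its end points differ by the vector $(\ell(\lambda,\phi),0)$, where
\[
\ell(\lambda,\phi):=2\int_0^\phi\frac{\cos\theta}{\sqrt{1+\lambda\cos\theta}}\dd\theta .
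\]
Integrating $k^2=1+\lambda\cos\theta$ along the arc gives
\begin{equation}\label{arc}
E(A(\lambda,\phi))=L(A(\lambda,\phi))+\lambda\,\ell(\lambda,\phi)=2G(\lambda,\phi).
\end{equation}
Suppose that $\ell(\lambda,\phi)>0$. Then both end angles equal $\phi$, the arc is symmetric about the perpendicular bisector of its chord, and its interior lies strictly on one side of the line of the chord. The arc is also injective. Indeed, the second coordinate is strictly monotone on each half, and the two halves lie on opposite sides of the bisector because $\ell(\lambda,\cdot)>0$ on $(0,\phi]$.

From now on
\[
w(\theta):=\sqrt{1+\tfrac12\cos\theta},\qquad g(\phi):=G(\tfrac12,\phi)=\int_0^\phi w(\theta)\dd\theta .
\]
For $0<\omega\le2\pi/3$ we have $\ell(\frac12,\omega)>0$. This is clear if $\omega\le\pi/2$, and otherwise $\frac12\ell(\frac12,\omega)\ge\sqrt{2/3}-\frac2{\sqrt3}(1-\frac{\sqrt3}2)$.

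\begin{defn}
The planar network $\Theta_\omega$ consists of the arc $\gamma^1=A(\frac12,\omega)$, its chord $\gamma^2$, and the mirror image $\gamma^3$ of the arc in the chord.
\end{defn}

The network $\Theta_\omega$ is embedded, has two axes of symmetry, and has angles $(\omega,\omega,2\pi-2\omega)$. By~\eqref{arc} and $w\le1+\frac14\cos\theta$,
\begin{equation}\label{upper}
F(\Theta_\omega)=8g(\omega)<8\omega+2\sin\omega<19 .
\end{equation}

\section{An estimate for a single curve}\label{curve}

The following consequence of the majorization theorem is proved in Appendix~\ref{app}.

\begin{lem}[Convexification]\label{convex}
Let $\gamma$ be a curve in $\R^n$ of length $L$, with $d>0$ and end angles $\alpha,\beta$. There is a nondecreasing function $\theta\in H^1(0,L)$ such that $\theta'\le k$ almost everywhere,
\[
\int_0^L\cos\theta\dd s=d,\qquad\int_0^L\sin\theta\dd s=0,\qquad \alpha\le-\theta(0)\le\pi,\qquad\beta\le\theta(L)\le\pi .
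\]
\end{lem}

Note that if $\theta(0)=0$ or $\theta(L)=0$, then $\sin\theta$ does not change sign. In that case $\theta\equiv0$ and $L=d$, so $\gamma$ is a segment.

\begin{prop}\label{split}
Let $\gamma$ be a curve in $\R^n$ with $d>0$, whose end angles satisfy $\alpha\le\max\{\beta,\pi/2\}$. If $-1\le\lambda\le\lambda'\le1$, then
\begin{equation}\label{key}
F(\gamma)+\frac{\lambda+\lambda'}2\,d\ \ge\ 2G(\lambda,\alpha)+2G(\lambda',\beta).
\end{equation}
Suppose that equality holds. If $\min\{\alpha,\beta\}=0$, then $\gamma$ is a segment. If $\lambda=\lambda'=\frac12$ and $\alpha=\beta\in(0,\pi)$, then $\gamma$ is congruent to $A(\frac12,\alpha)$.
\end{prop}

When $\lambda=\lambda'$ the condition on the end angles is no restriction, since we may reverse the curve.

\begin{proof}
For a segment everything is trivial. Otherwise take $\theta$ from Lemma~\ref{convex}. Replacing it by $-\theta(L-\cdot)$ if necessary, we may assume that it runs from $-a$ to $b$, where
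\[
0<a\le b\le\pi,\qquad a\ge\min\{\alpha,\beta\},\qquad b\ge\max\{\alpha,\beta\}.
\]
Set $\bar\lambda=(\lambda+\lambda')/2$, $\eta=(\lambda'-\lambda)/2$, and
\[
p(y):=1+\bar\lambda\cos y+c\sin y,\qquad c:=\begin{cases}\eta\cot a&\text{if }a<\pi/2,\\0&\text{if }a\ge\pi/2.\end{cases}
\]
For $y\in[0,a]$ we have $|c\sin y|\le\eta|\cos y|$. Thus $p(y)$ and $p(-y)$ lie between the two nonnegative numbers $1+\lambda\cos y$ and $1+\lambda'\cos y$, and have the same sum as these. By concavity of the square root,
\[
\sqrt{p(y)}+\sqrt{p(-y)}\ge\sqrt{1+\lambda\cos y}+\sqrt{1+\lambda'\cos y}\,.
\]
For $y\in[a,b]$ we have $c\sin y\ge\eta\cos y$, that is, $p(y)\ge1+\lambda'\cos y$. Hence $p\ge0$ on $[-a,b]$, and
\begin{equation}\label{chain}
F(\gamma)+\bar\lambda d\ \ge\int_0^L\big((\theta')^2+p(\theta)\big)\dd s\ \ge\ 2\int_{-a}^b\sqrt{p(y)}\dd y\ \ge\ 2G(\lambda,a)+2G(\lambda',b).
\end{equation}
If $\alpha\le\beta$, this gives~\eqref{key}. If $\beta<\alpha\le\pi/2$, the right-hand side is at least $2G(\lambda,\beta)+2G(\lambda',\alpha)$. This is at least $2G(\lambda,\alpha)+2G(\lambda',\beta)$, because $\lambda'\cos y\ge\lambda\cos y$ on $[\beta,\alpha]$.

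Equality in~\eqref{key} forces $a=\min\{\alpha,\beta\}$ and $b=\max\{\alpha,\beta\}$. As $a>0$, the first assertion on equality follows. In the situation of the second one $a=b=\alpha$, so that no reversal of $\theta$ was needed, and equality in~\eqref{chain} gives $k=\theta'=w(\theta)$. We conclude as in the classical proof of Schur's comparison theorem. Let $\theta(s_0)=0$. Then $\angle(\tau(s),\tau(s_0))\le|\int_{s_0}^sk|=|\theta(s)|$, and therefore
\[
d\ge\int_0^L\langle\tau(s),\tau(s_0)\rangle\dd s\ge\int_0^L\cos\theta\dd s=d .
\]
It follows that $\tau(s_0)=e$ and that, on each side of $s_0$, the tangent runs along a minimizing geodesic of the sphere. So $\tau=\cos\theta\,e+\sin\theta\,\nu_\pm$ for $\pm(s-s_0)\ge0$, with constant unit vectors $\nu_\pm\perp e$. Finally $\int\tau\dd s=de$ and $\int\sin\theta\dd s=0$ give $\nu_+=\nu_-$.
\end{proof}

\section{Characterization of the minimizer}\label{char}

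\subsection{Inequalities at a junction}

Fix $\omega\in(0,2\pi/3]$ and unit vectors $u^1,u^2,u^3$ forming the angles $(\omega,\omega,2\pi-2\omega)$, so that
\begin{equation}\label{linear}
u^1+u^3=2\cos\omega\;u^2 .
\end{equation}
For a unit vector $e\in\R^n$ we write
\[
\phi_i=\angle(e,u^i),\qquad \phi=\frac{\phi_1+\phi_3}2,\qquad\delta=\frac{|\phi_1-\phi_3|}2 .
\]
The triangle inequality gives $|\phi_i-\omega|\le\phi_2$ for $i=1,3$, hence $\delta\le\phi_2$. Moreover
\begin{equation}\label{second}
2g(\phi)-g(\phi_1)-g(\phi_3)=\int_0^\delta\big(w(\phi-y)-w(\phi+y)\big)\dd y=\int_0^\delta\frac{\sin\phi\,\sin y}{w(\phi-y)+w(\phi+y)}\dd y .
\end{equation}

\begin{lem}\label{acute}
If $\omega\le\pi/2$, then $G(-1,\phi_2)+g(\phi_1)+g(\phi_3)\ge2g(\omega)$, with equality only if $\phi_2=0$.
\end{lem}

\begin{proof}
Here $\angle(u^1,u^3)=2\omega$, so $\phi\ge\omega$. By~\eqref{second} and $w\ge1/\sqrt2$,
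\[
2g(\omega)-g(\phi_1)-g(\phi_3)\le\frac{1-\cos\phi_2}{\sqrt2}=\sqrt2\Big(1-\cos^2\frac{\phi_2}2\Big)\le2\sqrt2\Big(1-\cos\frac{\phi_2}2\Big)=G(-1,\phi_2).
\]
The last inequality is strict when $\phi_2>0$.
\end{proof}

For obtuse $\omega$ we set
\[
\sigma:=\sin\omega,\qquad\chi(t):=\int_0^t\min\{y/\sigma,1\}\dd y .
\]
Observe that $\chi(t)\ge t-\sigma/2$ for all $t\geq0$, and that $\chi'(y)>\sin y$ on $(0,\pi/2)$.

\begin{lem}\label{obtuse}
Let $\pi/2<\omega\le2\pi/3$, and let $t\le t'\le t''$ be the angles $\phi_1,\phi_2,\phi_3$ in increasing order. Then $t\le\pi/2$ and
\begin{align}
\chi(t)+t'+t''&\ge2\omega,\label{J1}\\
\chi(t)+g(t')+g(t'')&\ge2g(\omega).\label{J2}
\end{align}
Equality in~\eqref{J2} holds only if $t=0$.
\end{lem}

\begin{proof}
By~\eqref{linear} a combination of the $\cos\phi_i$ with positive coefficients vanishes, so $t\le\pi/2$.

\smallskip
\emph{Step 1: Reduction to the case $t=\phi_2$.}
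For each of the two inequalities it suffices to consider the points $e$ of the sphere at which the left-hand side is minimal. If $\omega=2\pi/3$ we simply relabel the vectors. Let $\omega<2\pi/3$ and suppose that $\phi_1<\phi_2$. With $v=u^1-u^2$ we have $\langle e,v\rangle>0$ and $\langle u^3,v\rangle=\cos2\omega-\cos\omega<0$. Reflecting $e$ in the hyperplane $v^\perp$ therefore exchanges $\phi_1$ and $\phi_2$ and strictly decreases $\phi_3$. This strictly decreases both left-hand sides, contradicting minimality. The case $\phi_3<\phi_2$ is excluded in the same way.

So we assume $t=\phi_2$. Then $\delta\le t$. Also $\delta<\pi/2$, since $\delta=\pi/2$ would force $\min\{\phi_1,\phi_3\}=0$ and thus $t=0$. Define $r\in[0,t]$ and $z\in[0,1]$ by
\[
z=\cos r=\frac{\cos t}{\cos\delta}.
\]
The scalar product of~\eqref{linear} with $e$ reads $\cos\phi\cos\delta=\cos\omega\cos t$. Hence
\begin{equation}\label{phir}
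\cos\phi=\cos\omega\cos r,\qquad \pi/2\le\phi\le\omega .
\end{equation}

\emph{Step 2: Proof of~\eqref{J1}.}
Regard $\phi$ as the function of $r$ given by~\eqref{phir}; it equals $\omega$ at $r=0$. Since $2|\cos\omega|\le1$ and $\sin\phi\ge\max\{\sigma,\sin r\}$,
\[
-2\frac{\mathrm d\phi}{\mathrm dr}=\frac{2|\cos\omega|\sin r}{\sin\phi}\le\chi'(r).
\]
Thus $2\omega-2\phi\le\chi(r)\le\chi(t)$, which is~\eqref{J1}.

\smallskip
\emph{Step 3: Proof of~\eqref{J2}.}
Let $\Delta:=2g(\omega)-g(\phi_1)-g(\phi_3)$. On $[\pi/2,2\pi/3]$ we have $w(y)\le\sin y$, so $g(\omega)-g(\phi)\le\cos\phi-\cos\omega=|\cos\omega|(1-z)$. The denominator in~\eqref{second} is at least $\frac{\sqrt3}2+\frac1{\sqrt2}>\frac32$. Therefore
\begin{equation}\label{loss}
\Delta\le2|\cos\omega|(1-z)+\tfrac23(1-\cos\delta).
\end{equation}
If $z\ge2/3$, then $\Delta\le1-z+z(1-\cos\delta)=1-\cos t\le\chi(t)$, and the last inequality is strict unless $t=0$.

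Let now $z<2/3$. We have
\[
\chi(t)\ge\chi(r)+\cos r-\cos t\ge r-\tfrac12\sin\omega+z(1-\cos\delta),
\]
and so, by~\eqref{loss},
\[
\chi(t)-\Delta\ge r-\Big[\tfrac12\sin\omega-2(1-z)\cos\omega\Big]-\big(\tfrac23-z\big)(1-\cos\delta).
\]
For fixed $z<2/3$, the derivative of the bracket with respect to $\omega\in[\pi/2,2\pi/3]$ is at least $-\frac14+\frac1{\sqrt3}>0$. Hence the bracket is at most $\frac{\sqrt3}4+1-z$. To estimate the last term we use $\phi-\delta\ge t$. Taking cosines and dividing by $\cos\delta$ gives
\[
\sin\phi\,\tan\delta\le z(1-\cos\omega)\le\tfrac32z .
\]
So $\tan\delta\le\sqrt3\,z$ and $1-\cos\delta\le\frac12\tan^2\delta\le\frac32z^2$. The maximum of $\frac32z^2(\frac23-z)$ on $[0,\frac23]$ is $\frac{16}{243}$. As $r+\cos r$ is increasing, we conclude that
\[
\chi(t)-\Delta\ge\Big(\arccos\frac23+\frac23\Big)-\Big(1+\frac{\sqrt3}4\Big)-\frac{16}{243}>1.507-1.434-0.066>0.\qedhere
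\]
\end{proof}

\subsection{The sharp energy bound}

We can now prove the main result. Theta--networks correspond to $\omega=2\pi/3$.

\begin{thm}\label{main}
Let $n\ge2$ and $0<\omega\le2\pi/3$. Every network $\Gamma$ in $\R^n$ with angles $(\omega,\omega,2\pi-2\omega)$ satisfies
\[
F(\Gamma)\ge8\int_0^\omega\sqrt{1+\tfrac12\cos\theta}\dd\theta ,
\]
with equality if and only if $\Gamma$ coincides with $\Theta_\omega$ up to an isometry of $\R^n$ and a relabelling of the curves. In particular the minimizer is unique, planar, embedded and symmetric, and one of its curves is a segment.
\end{thm}

\begin{proof}
By~\eqref{upper} the network $\Theta_\omega$ gives equality, and by Lemma~\ref{drop} we may assume $d>0$. For $x\in\{0,1\}$ let $\phi_i^x=\angle(e,\tau^i(x))$. We shall choose numbers $\mu\in\{0,\frac12\}$ and $\lambda_i^x\in[-1,\mu]$ such that, for each $i$,
\begin{equation}\label{rule}
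\text{either }\lambda_i^0=\lambda_i^1,\quad\text{or }\ \lambda_i^x=\mu\text{ whenever }\phi_i^x>\pi/2 .
\end{equation}
If the two multipliers of a curve differ, then by~\eqref{rule} the smaller one belongs to an end angle not exceeding $\pi/2$. So Proposition~\ref{split} applies to each curve, suitably oriented, and yields
\begin{equation}\label{sum}
F(\Gamma)\ge2S^0+2S^1,\qquad S^x:=\sum_{i=1}^3\Big(G(\lambda_i^x,\phi_i^x)-\frac d4\lambda_i^x\Big).
\end{equation}

\emph{Step 1: The multipliers can be chosen so that $S^x\ge2g(\omega)$ for $x=0,1$.}
If $\omega\le\pi/2$ we take $(\lambda_1^x,\lambda_2^x,\lambda_3^x)=(\frac12,-1,\frac12)$ at both junctions and apply Lemma~\ref{acute}.

If $\omega>\pi/2$ we put $\mu=\frac12$ when $d\le2\sigma$, and $\mu=0$ when $d>2\sigma$. Fix $x$, let $t\le t'\le t''$ be the ordered angles $\phi_i^x$, and let $\rho=\min\{t/\sigma,1\}$, so that $\chi(t)=\rho t-\rho^2\sigma/2$. We give the multiplier $\rho^2-1$ to a curve with angle $t$, and the multiplier $\mu$ to the other two. Since $t\le\pi/2$, condition~\eqref{rule} holds. When $d\le2\sigma$, \eqref{rho} and~\eqref{J2} give
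\[
S^x\ge\rho t-\frac d4\rho^2+g(t')+g(t'')\ge\chi(t)+g(t')+g(t'')\ge2g(\omega).
\]
When $d>2\sigma$, \eqref{rho}, \eqref{J1} and~\eqref{upper} give
\[
S^x\ge\rho t+\frac d4(1-\rho^2)+t'+t''\ge\chi(t)+\frac\sigma2+t'+t''\ge2\omega+\frac\sigma2>2g(\omega).
\]
This proves the inequality.

\smallskip
\emph{Step 2: The case of equality.}
Suppose $F(\Gamma)=8g(\omega)$. Then $S^0=S^1=2g(\omega)$, and each curve gives equality in~\eqref{key}. By Step~1 and Lemmas~\ref{acute} and~\ref{obtuse}, at each junction one curve has end angle $0$, while the other two have end angle $\omega$ and multiplier $\frac12$. By Proposition~\ref{split} the curve with end angle $0$ at $P^1$ is a segment, so it is also the one with end angle $0$ at $P^2$. By the same proposition the other two curves are congruent to $A(\frac12,\omega)$. Their initial tangents are coplanar with the segment and point to opposite sides of it. Hence $\Gamma$ is congruent to $\Theta_\omega$.
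\end{proof}

\begin{rem}\label{sharp}
For $\omega=2\pi/3+\eta$ with $\eta>0$ small, $\Theta_\omega$ is still defined but is not a minimizer. Let $\omega'=2\pi-2\omega=\omega-3\eta$, and replace one arc of $\Theta_\omega$ by $A(\frac12,\omega')$, dilated by the factor $R=\ell(\frac12,\omega)/\ell(\frac12,\omega')=1+O(\eta)$. After relabelling, the new network has the same angles. By~\eqref{arc} its energy is
\[
4g(\omega)+2(R+R^{-1})g(\omega')=8g(\omega)-6\sqrt3\,\eta+O(\eta^2).
\]
\end{rem}

\section{Generalized Theta--networks}\label{general}

\subsection{Existence for all angles}

We follow the scheme of~\cite{DNP,MiuraLY}: degeneration is ruled out by a competitor with less energy than two drops. What is new is the competitor, in which all three curves are allowed to bend.

\begin{lem}[Compactness]\label{compact}
Let $\xi_j\to\xi$, where $\xi_j$ and $\xi$ are triples of distinct unit vectors, and let $\Gamma_j$ be $\xi_j$--networks with $F(\Gamma_j)\le21$. Up to translations and reparametrizations, a subsequence converges in $C^1$ to a $\xi$--network $\Gamma$ with $F(\Gamma)\le\liminf_jF(\Gamma_j)$.
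\end{lem}

\begin{proof}
Place $P^1$ at the origin and parametrize with constant speed, so that $\int_0^1|\gamma_{xx}|^2\dd x=L^3E$ for each curve. The curves are bounded in $H^2$, so a subsequence realizing the lower limit converges weakly in $H^2$ and in $C^1$. If the length of a curve does not tend to zero, its limit is regular and its energy is lower semicontinuous. It remains to show that no length tends to zero.

By Lemma~\ref{drop} each $\Gamma_j$ has $d>0$. By Lemma~\ref{convex} the total curvature of a curve is at least the sum of its end angles. For two different curves $\gamma^i,\gamma^l$ of $\Gamma_j$, the triangle and Cauchy--Schwarz inequalities then give
\[
2\angle(\xi_j^i,\xi_j^l)\le\int_{\gamma^i}k\dd s+\int_{\gamma^l}k\dd s\le\sqrt{21\,\big(L(\gamma^i)+L(\gamma^l)\big)} .
\]
So at most one length tends to zero. If one does, the other two curves converge to drops and $21\ge2F_*$, which is false.
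\end{proof}

\begin{thm}\label{existence}
For every $n\ge2$ and every triple $\xi$ of distinct unit vectors of $\R^n$, the functional $F$ attains its minimum among $\xi$--networks. In particular this holds for all angles $(\omega_1,\omega_2,\omega_3)$ with $\omega_i>0$ and $\omega_1+\omega_2+\omega_3=2\pi$.
\end{thm}

\begin{proof}
By Lemma~\ref{compact} it suffices to find a $\xi$--network with energy less than $21$. Label the vectors so that $a=\angle(\xi^1,\xi^2)\le b=\angle(\xi^2,\xi^3)\le\angle(\xi^1,\xi^3)$. A spherical triangle has perimeter at most $2\pi$, so $a+2b\le2\pi$. Let $e$ be the point of the shortest arc from $\xi^2$ to $\xi^3$ at distance $t=\max\{b-2\pi/3,0\}$ from $\xi^2$. The angles $\phi_i=\angle(e,\xi^i)$ satisfy
\[
\phi_3\le2\pi/3,\qquad\phi_1+\phi_2\le a+2t\le2\pi/3 .
\]
Let $\gamma^i$ be the circular arc, or segment, from $0$ to $2e$ with initial tangent $\xi^i$. Its final tangent is the image of $\xi^i$ under the orthogonal map $v\mapsto2\langle v,e\rangle e-v$, so these arcs form a $\xi$--network $\Gamma$. Their energies are $C(\phi_i)$, where
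\[
C(\phi)=2\phi\Big(\sin\phi+\frac1{\sin\phi}\Big)=4\phi+\frac{2\phi}{\sin\phi}(1-\sin\phi)^2,\qquad C(0)=2 .
\]
From $\phi\cos\phi\le\sin\phi$ we get $C'(\phi)\ge4\sin\phi$, so $C$ is increasing. Moreover $C(\phi)\le4\phi+2$ on $[0,2\pi/3]$. For $\phi<\pi/2$ this follows from $\phi/\sin\phi\le1/\cos\phi$ and $1-\sin\phi\le\cos\phi$; on $[\pi/2,2\pi/3]$ it follows from $\phi/\sin\phi<3$ and $1-\sin\phi<1/2$. Hence
\[
F(\Gamma)\le\frac{8\pi}3+4+C\Big(\frac{2\pi}3\Big)=\frac{8\pi}3+4+\frac{14\pi}{3\sqrt3}<20.85 .\qedhere
\]
\end{proof}

\subsection{Failure of uniqueness}

We show that, when one angle is small, the distance between the junctions of a minimizer jumps as the other angles vary. The proof uses the model arcs whose curvature vanishes at the end points. Put
\[
\phi_\lambda:=\arccos(-1/\lambda),\qquad Q(\lambda):=4G(\lambda,\phi_\lambda)\quad(\lambda\ge1),\qquad D(\lambda):=\ell(\lambda,\phi_\lambda)\quad(\lambda>1).
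\]
Then $Q$ is continuous and $Q'=D$. With $m=(1+\lambda)/(2\lambda)$, the substitution $\sin(\theta/2)=\sqrt m\sin y$ gives
\[
Q(\lambda)=8\sqrt{2\lambda}\,\big(\EE(m)-(1-m)\KK(m)\big),\qquad D(\lambda)=\sqrt{8(2m-1)}\,\big(2\EE(m)-\KK(m)\big).
\]
Let $\lambda_*=1/(2m_*-1)=1.533\ldots$, so that $Q(\lambda_*)=F_*$. From the values $\KK(\frac34)=2.156515\ldots$, $\EE(\frac34)=1.211056\ldots$, $\KK(\frac35)=1.949567\ldots$ and $\EE(\frac35)=1.298428\ldots$ (see \cite[Table~17.1]{AS}) we obtain
\[
M:=Q(2)=10.750\ldots,\qquad d_0:=D(2)=0.531\ldots,\qquad D(5)=0.818\ldots
\]

\begin{lem}\label{QD}
The function $D$ is positive and strictly increasing on $(\lambda_*,2]$. For $\lambda\in[1,5]$,
\begin{equation}\label{barrier}
Q(\lambda)\ge F_*\qquad\text{and}\qquad Q(\lambda)+(2-\lambda)d_0\ge M .
\end{equation}
\end{lem}

\begin{proof}
The sign of $Q'=D$ is that of $\lambda-\lambda_*$, which gives the first inequality. All nonconstant terms in the power series of $2\EE-\KK$ have negative coefficients, so this function is concave. Hence $D$ is strictly log-concave as a function of $m\in(\frac12,m_*)$. It is larger at $m=\frac35$ than at $m=\frac34$. So it is at least $d_0$ for $m\in[\frac35,\frac34]$, and strictly decreasing in $m$ on $[\frac34,m_*)$. This proves the monotonicity. It also shows that $Q'-d_0$ is nonpositive on $(1,2]$ and nonnegative on $[2,5]$, which gives the second inequality.
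\end{proof}

Let $b_1=11\pi/18$ and $b_2=13\pi/18$, that is, $110$ and $130$ degrees. For $b\in[b_1,b_2]$ and $0<\varepsilon<\pi-b_2$, let $\mathcal N(\varepsilon,b)$ be the class of networks in $\R^n$ with angles $(\varepsilon,b,2\pi-\varepsilon-b)$, and let $f(\varepsilon,b)$ be the minimum of $F$ on it.

\begin{lem}\label{lower}
Let $\Gamma\in\mathcal N(\varepsilon,b)$ satisfy $F(\Gamma)<M$. If $d\le d_0$, or if $b=b_2$, then $d<d_0$ and $F(\Gamma)\ge F_*$.
\end{lem}

\begin{proof}
By Lemma~\ref{drop} we have $d>0$. Apply Lemma~\ref{convex} to $\gamma^3$, and subtract a constant from $\theta$ to obtain a function $\vartheta$ running from $-\phi$ to $\phi$, with $\phi\in[0,\pi]$. Then $\int\cos\vartheta\dd s\le d$. If $\lambda\ge0$ and $1+\lambda\cos\phi\ge0$, it follows that
\[
F(\gamma^3)+\lambda d\ge\int\big((\vartheta')^2+1+\lambda\cos\vartheta\big)\dd s\ge4G(\lambda,\phi).
\]
The end angles of $\gamma^3$ have sum at most $2\phi$. By the triangle inequality, those of $\gamma^1$, and those of $\gamma^2$, have sum at least $2(b-\phi)$. We apply Proposition~\ref{split} to these two curves with both multipliers equal to $\rho^2-1$, where $\rho\in[0,1]$. Using~\eqref{rho} we find
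\begin{equation}\label{master}
F(\Gamma)\ge4G(\lambda,\phi)+8\rho(b-\phi)+(2-2\rho^2-\lambda)d .
\end{equation}
We claim that $\phi>2\pi/3$. Otherwise one of the following cases occurs, and each gives $F(\Gamma)\ge M$.
\begin{itemize}
\item[-] $b=b_2$. Take $\lambda=1$ and $\rho=1/\sqrt2$. The right-hand side of~\eqref{master} is $8\sqrt2\sin(\phi/2)+4\sqrt2(b_2-\phi)$, which decreases in $\phi$. It is therefore at least $4\sqrt6+2\sqrt2\,\pi/9>10.78$.
\item[-] $d\le d_0$ and $\phi=\phi_\lambda$ for some $\lambda\in[2,5]$. Take this $\lambda$ and $\rho=0$. Then $F(\Gamma)\ge Q(\lambda)+(2-\lambda)d_0\ge M$.
\item[-] $d\le d_0$ and $\phi\le\phi_5=1.772\ldots$ Take $\lambda=5$ and $\rho=1$. Then $F(\Gamma)\ge4G(5,\phi)+8(b_1-\phi)-5d_0$, and this bound is concave in $\phi$. At $\phi=0$ it exceeds $12$. At $\phi=\phi_5$ it is, by~\eqref{barrier}, at least $M+8(b_1-\phi_5)-2d_0>M+0.1$.
\end{itemize}
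So $\phi=\phi_\lambda$ for some $\lambda\in[1,2)$, and~\eqref{master} with $\rho=0$ gives $M>F(\Gamma)\ge Q(\lambda)+(2-\lambda)d$. Both assertions now follow from~\eqref{barrier}.
\end{proof}

\begin{lem}\label{competitors}
If $\varepsilon>0$ is small enough, then $f(\varepsilon,b)<M$ for all $b\in[b_1,b_2]$, and $f(\varepsilon,b_1)<F_*$.
\end{lem}

\begin{proof}
Take $\gamma^3=A(\lambda,\phi)$ with $d=\ell(\lambda,\phi)>0$. Let $\gamma^2$ and $\gamma^1$ be the circular arcs, or segments, with the same end points and with initial tangent angles $b-\phi$ and $b+\varepsilon-\phi$. This network belongs to $\mathcal N(\varepsilon,b)$. For fixed $(\lambda,\phi)$ its energy is continuous in $(\varepsilon,b)$, up to $\varepsilon=0$. Since $[b_1,b_2]$ is compact, it suffices to obtain the strict inequalities at $\varepsilon=0$, with $(\lambda,\phi)$ depending on $b$.

If $b>2\pi/3$, then $b=\phi_\lambda$ with $\lambda\in(\lambda_*,2)$, because $-1/\cos b_2>1.55$. Take this $\lambda$ and $\phi=b$. By~\eqref{arc} and Lemma~\ref{QD} the energy is
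\[
Q(\lambda)+(2-\lambda)D(\lambda)<Q(\lambda)+\int_\lambda^2D=M .
\]
If $b\le2\pi/3$ we take $\lambda=2$, and note that $\ell(2,\phi)\ge d_0$ for $\phi\in[\pi/2,2\pi/3]$. Since $1+2\cos(2\pi/3-y)\ge\sqrt3\,y$ on $[0,\pi/6]$,
\[
4G(2,2\pi/3-\eta)\le M-\tfrac83\,3^{1/4}\eta^{3/2}\qquad\text{for }0\le\eta\le\pi/6 .
\]
For $b<2\pi/3$ take $\phi=b$. The energy is $4G(2,b)<M$, and for $b=b_1$ it is less than $M-0.25<F_*$. For $b=2\pi/3$ take $\phi=b-\eta$. Each circular arc then has energy $d\eta/\sin\eta+4\eta\sin\eta/d=d+O(\eta^2)$. The total is at most $M-\frac83 3^{1/4}\eta^{3/2}+O(\eta^2)$, which is less than $M$ for small $\eta>0$.
\end{proof}

\begin{thm}\label{nonunique}
Let $n\ge2$. For every sufficiently small $\varepsilon>0$ there is $b\in[b_1,b_2]$ such that $F$ has two non-congruent minimizers among the networks in $\R^n$ with angles $(\varepsilon,b,2\pi-\varepsilon-b)$. The distance between the junctions is smaller than $d_0$ for one of them, and larger than $d_0$ for the other.
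\end{thm}

\begin{proof}
Fix $\varepsilon$ as in Lemma~\ref{competitors}. The function $f(\varepsilon,\cdot)$ is upper semicontinuous. Indeed, the angles of a given network can be changed slightly by rotating its end tangents in the plane of each junction. This is achieved by adding to each curve a small cubic polynomial which vanishes at $0$ and $1$, and the energy varies continuously.

Let $B_-$ and $B_+$ be the sets of $b\in[b_1,b_2]$ for which some minimizer has $d\le d_0$ and $d\ge d_0$, respectively. They cover $[b_1,b_2]$ by Theorem~\ref{existence}. They are closed by Lemma~\ref{compact} and the upper semicontinuity of $f(\varepsilon,\cdot)$. Lemmas~\ref{lower} and~\ref{competitors} show that $b_1\in B_+$, that $b_2\in B_-$, and that no minimizer has $d=d_0$. Since the interval is connected, there exists $b\in B_-\cap B_+$.
\end{proof}

For the angles not covered by Theorem~\ref{main} we do not know whether all minimizers are embedded, or symmetric about the perpendicular bisector of the junctions.

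\appendix

\section{Reduction to convex arcs}\label{app}

We use the majorization theorem of Reshetnyak~\cite{Resh} in the following form, also known for space curves as Sallee's stretching theorem~\cite{Sallee}.

\begin{thm}\label{major}
Let $c:\R/T\mathbb Z\to\R^n$ be a closed rectifiable curve parametrized by arclength. There is a closed convex planar curve $\tilde c:\R/T\mathbb Z\to\R^2$, possibly a doubly covered segment, parametrized by arclength and such that $|\tilde c(s)-\tilde c(s')|\ge|c(s)-c(s')|$ for all $s,s'$.
\end{thm}

The principle that majorization does not increase curvature is known; see \cite[Section~5]{GS}. We include a direct proof for curves of class $H^2$.

\begin{proof}[Proof of Lemma~\ref{convex}]
Parametrize $\gamma$ by arclength on $[0,L]$, close it with its chord, and apply Theorem~\ref{major} to the resulting curve $c$ of length $L+d$. The restriction of $\tilde c$ to $[L,L+d]$ has length $d$ and its end points are at distance at least $d$, so it is a segment. Let $\tilde\gamma=\tilde c|_{[0,L]}$ and $\tilde\tau=\tilde\gamma'$. After an isometry, $\tilde\gamma(L)-\tilde\gamma(0)=(d,0)$ and $\tilde c$, if not degenerate, is positively oriented.

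\smallskip
\emph{Step 1: $\tilde\tau\in H^1$ and $|\tilde\tau'|\le k$.}
For $h>0$ let $V_h(s)$ be the integral over $[s,s+h]$ of the squared distance of $\tau$ from its mean on this interval. Then
\[
V_h(s)=h-\frac{|\gamma(s+h)-\gamma(s)|^2}h=\frac1{2h}\int_0^h\!\!\int_0^h|\tau(s+x)-\tau(s+y)|^2\dd x\dd y .
\]
By the first expression, the corresponding quantity for $\tilde\gamma$ satisfies $\tilde V_h\le V_h$. By the second, for $0\le p<q\le L$ and $h<q-p$,
\[
\int_p^{q-h}V_h\dd s\le\frac1{2h}\int_0^h\!\!\int_0^h|x-y|^2\dd x\dd y\int_p^qk^2\dd s=\frac{h^3}{12}\int_p^qk^2\dd s .
\]
The function
\[
\kappa_h(s):=\frac{12}{h^3}\int_0^h\Big(x-\frac h2\Big)\tilde\tau(s+x)\dd x
\]
is the average of the distribution $\tilde\tau'$ against the kernel $6x(h-x)/h^3$ on $[0,h]$, which has unit mass. So $\kappa_h\to\tilde\tau'$ in distributions as $h\to0$. Subtracting the mean of $\tilde\tau$ and using the Cauchy--Schwarz inequality, we get $|\kappa_h|^2\le12h^{-3}\tilde V_h$. Hence $\tilde\tau'\in L^2$ and $\int_p^q|\tilde\tau'|^2\dd s\le\int_p^qk^2\dd s$ for all $p<q$, as claimed.

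\smallskip
\emph{Step 2: The end angles.}
As $h\to0^+$,
\[
\frac{|c(h)-c(-h)|}h\to|\tau(0)-e|=2\sin\frac\alpha2,\qquad\frac{|c(L+h)-c(L-h)|}h\to2\sin\frac\beta2 .
\]
The same formulas hold for $\tilde c$ and the end angles $\tilde\alpha,\tilde\beta$ of $\tilde\gamma$. Thus $\tilde\alpha\ge\alpha$ and $\tilde\beta\ge\beta$.

If $\tilde c$ is degenerate, then the regular $C^1$ curve $\tilde\gamma$ is a segment, and we take $\theta\equiv0$. Otherwise $\tilde c$ bounds a convex body, has total turning $2\pi$, and has exterior angles $\pi-\tilde\alpha$ and $\pi-\tilde\beta$ at the ends of the chord. So $\tilde\tau=(\cos\theta,\sin\theta)$ with $\theta$ nondecreasing from $-\tilde\alpha$ to $\tilde\beta$. By Step~1, $\theta\in H^1$ and $\theta'\le k$. The two integral identities express that $\tilde\gamma(L)-\tilde\gamma(0)=(d,0)$.
\end{proof}

\end{document}
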